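\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate,fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\bR}{\mathbb R}
\newcommand{\bC}{\mathbb C}
\newcommand{\bH}{\mathbb H}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\cG}{\mathcal G}
\newcommand{\cA}{\mathcal A}
\newcommand{\cM}{\mathcal M}
\newcommand{\sF}{\mathscr F}
\newcommand{\Hb}{\mathrm H_{\mathrm b}}
\newcommand{\Hcb}{\mathrm H_{\mathrm{cb}}}
\newcommand{\Cb}{\mathrm C_{\mathrm b}}
\newcommand{\para}[1]{\medskip\noindent\textbf{#1.}}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\UC}{UC}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\sgn}{sgn}
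\DeclareMathOperator{\tr}{tr}

\title{Borel and volume classes of maximal semi-norm}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Farre proved that the bounded Borel class of a dense representation $\rho:\Gamma\to\PSL_n\bC$ has maximal semi-norm. We show that, for an arbitrary representation, the semi-norm is maximal if and only if the irreducible $\PSL_2\bC$ fixes a mean on the coset space of $\overline{\rho(\Gamma)}$. The same criterion applies to linear combinations of Borel classes, and we make it explicit for indiscrete representations, for Borel Anosov representations, and for representations of lattices. When $n=2$, we compute the distance from the volume class of a dense representation to that of any representation with which it is not jointly discrete. For two non-conjugate dense representations of this kind the distance is $2v_3$, twice Farre's lower bound. For jointly discrete pairs, infinitely many distances between $v_3$ and $2v_3$ occur. Along the way we prove that a dense homomorphism to any second countable locally compact group induces an isometric embedding of continuous bounded cohomology in every degree.
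\end{abstract}
\maketitle

\section{Introduction}

An isometric action of a discrete group on a symmetric space produces bounded cohomology classes on that group, by pulling back the continuous bounded classes of the isometry group. Pulling back cannot increase the semi-norm, and the actions for which nothing is lost tend to be geometrically special. In this paper we identify those actions for the hyperbolic volume class in degree three and for its higher rank analogue.

Write $S=\PSL_2\bC$. The signed volume of geodesic tetrahedra in $\bH^3$ defines a class $[\vol_3]\in\Hcb^3(S)$, whose semi-norm is the volume $v_3$ of a regular ideal tetrahedron. This is the case $n=2$ of the \emph{bounded Borel class} $\beta_n\in\Hcb^3(\PSL_n\bC)$. Bucher, Burger, and Iozzi \cite{BBI} showed that
\[\|\beta_n\|_\infty=\|\iota_n^*\beta_n\|_\infty=V_n:=\frac{n(n^2-1)}6\,v_3,\]
where $\iota_n:S\to\PSL_n\bC$ is the irreducible representation. For $\rho,\rho_0:\Gamma\to S$, put
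\[d(\rho,\rho_0)=\|[\rho^*\vol_3]-[\rho_0^*\vol_3]\|_\infty .\]
Farre \cite[Theorem 1.1 and Corollary 1.3]{Farre} proved that $\|\rho^*\beta_n\|_\infty=V_n$ whenever $\rho$ has dense image. He also proved that $d(\rho,\rho_0)\ge v_3$ if there is a subgroup on which $\rho$ is dense and $\rho_0$ is discrete or geometrically elementary. Density is not necessary for maximality: lattices in $S$ have maximal volume class, and by a theorem of Soma \cite{Soma} so do finitely generated, torsion free, geometrically infinite Kleinian groups. What these examples share is the following property, which was introduced by Caprace and Monod \cite{CM}; see also \cite{Monod:pairs}.

\begin{definition}\label{def:coam}
Let $H$ be a closed subgroup of a locally compact group $\cG$. Let $\UC(H\backslash\cG)$ be the space of bounded, left $H$-invariant functions $f:\cG\to\bR$ such that $\sup_x|f(xg)-f(x)|\to0$ as $g\to1$. We say that $H$ is \emph{co-amenable to} a subgroup $L\le\cG$ if $\UC(H\backslash\cG)$ has a mean that is invariant under right translation by $L$.
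\end{definition}

This holds, for instance, if $H$ has finite co-volume or contains a conjugate of $L$.

\begin{theorem}[Section \ref{sec:criterion}]\label{thm:main}
Let $\Gamma$ be a discrete group, let $\rho_i:\Gamma\to\PSL_{n_i}\bC$ be arbitrary representations, and let $a_i>0$, for $i=1,\dots,N$. Let $H$ be the closure of the image of $(\rho_1,\dots,\rho_N)$ in $\prod_i\PSL_{n_i}\bC$, and put $\iota=(\iota_{n_1},\dots,\iota_{n_N})$. Then
\[\Big\|\sum_{i=1}^Na_i\,\rho_i^*\beta_{n_i}\Big\|_\infty=\sum_{i=1}^Na_iV_{n_i}\]
if and only if $H$ is co-amenable to $\iota(S)$.
\end{theorem}

Negative coefficients are covered too, because the complex conjugate $\bar\rho$ satisfies $\bar\rho^*\beta_n=-\rho^*\beta_n$. The case $N=1$, $H=\PSL_n\bC$ is Farre's maximality theorem. For a single Kleinian group, the closest earlier result is that of Kim and Kim \cite{KK}, who showed that the volume class is non-zero exactly when the Cheeger constant of the quotient vanishes. In several situations the criterion becomes a rigidity statement.

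\begin{corollary}[Section \ref{sec:rigidity}]\label{cor:rigid}
Let $\rho:\Gamma\to\PSL_n\bC$ be a representation.
\begin{enumerate}[(a)]
\item If $\rho(\Gamma)$ is not discrete, then $\|\rho^*\beta_n\|_\infty=V_n$ if and only if $\overline{\rho(\Gamma)}$ contains a conjugate of $\iota_n(S)$.
\item If $\Gamma$ is non-elementary hyperbolic and $\rho$ is Borel Anosov, then $\|\rho^*\beta_n\|_\infty=V_n$ if and only if $\rho(\Gamma)$ is conjugate to a co-compact lattice of $\iota_n(S)$.
\item If $j:\Gamma\to S$ is the inclusion of a lattice, then $\|j^*\beta_2+\rho^*\beta_n\|_\infty=v_3+V_n$ if and only if $\rho$ is conjugate to $\iota_n\circ j$.
\end{enumerate}
\end{corollary}

Part (b) supports the suggestion in \cite[Section 5]{Farre} that, for surface groups, maximality is a form of geometric infiniteness. Part (c) is a version of the volume rigidity theorem of \cite{BBI} with the hypothesis placed on a semi-norm rather than on the Borel invariant.

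We turn to separation. Farre's lower bound $v_3$ was recently extended by Nakano and Soma \cite{NS} to certain pairs of discrete representations. We obtain exact values. Call $\rho$ and $\rho_0$ \emph{jointly discrete} if $(\rho,\rho_0)(\Gamma)$ is discrete in $S\times S$.

\begin{theorem}[Section \ref{sec:separation} and Proposition \ref{prop:values}]\label{thm:distance}
Let $\rho:\Gamma\to S$ be dense, and let $\rho_0:\Gamma\to S$ be any representation that is not conjugate to $\rho$.
\begin{enumerate}[(a)]
\item We have $d(\rho,\rho_0)=2v_3$ if and only if the closure of $(\rho,\bar\rho_0)(\Gamma)$ is co-amenable to the diagonal of $S\times S$.
\item If $\rho$ and $\rho_0$ are not jointly discrete, then $d(\rho,\rho_0)=v_3+\|[\rho_0^*\vol_3]\|_\infty$.
\item If $\rho_0(\Gamma)$ is a lattice, then $d(\rho,\rho_0)=2v_3$ if and only if $\ker\rho_0\not\subset\ker\rho$.
\item The hypothesis in (b) cannot be removed. For $\Gamma=F_2$, there is a $\rho_0$ with lattice image such that $d(\rho,\rho_0)$ takes infinitely many values in $(v_3,2v_3)$ as $\rho$ ranges over the dense representations.
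\end{enumerate}
\end{theorem}

So two non-conjugate dense representations are at distance exactly $2v_3$, unless their joint image is discrete and has infinite co-volume. We have not been able to treat this last case. To our knowledge it is open whether it occurs at all; see Section \ref{sec:questions}.

All of these results require passing from a group to the closure of its image, which need not be connected or semi-simple. This can be done very generally.

\begin{theorem}[Section \ref{sec:dense}]\label{thm:dense}
Let $\cG$ be a second countable locally compact group, $\Gamma$ a discrete group, and $\rho:\Gamma\to\cG$ a homomorphism with dense image. For every $k$, the map $\rho^*:\Hcb^k(\cG)\to\Hb^k(\Gamma)$ has a linear left inverse that does not increase semi-norms. In particular, $\rho^*$ is injective and isometric.
\end{theorem}

For discrete $\cG$, this is a recent theorem of Monod and Zhou \cite[Theorem 3.1]{MZ}, and our proof is built on their idea of splitting an epimorphism by means of a minimal idempotent mean. We carry out their construction over a cross section of a measure preserving $\cG$-action. This is what produces continuous cochains on $\cG$, without the use of a lattice or of any Kleinian group theory.

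The argument for Theorem \ref{thm:main} then runs as follows. An invariant mean transfers cochains from $H$ to $S$, where the semi-norm is known. Conversely, the Borel cocycle is nearly maximal only near translates of a regular ideal tetrahedron on the Veronese curve. If there is no invariant mean, then the Hahn--Banach Theorem provides a coboundary that is uniformly negative on all these translates, and adding a small multiple of it lowers the norm. The idea that extremality forces invariance under the symmetries of the regular tiling comes from the Gromov--Thurston proof of Mostow rigidity \cite[Chapter 6]{Thurston} and from Jungreis's work on efficient cycles \cite{Jungreis}.

Section \ref{sec:background} contains background and some lemmas. We prove Theorem \ref{thm:dense} in Section \ref{sec:dense}, and Theorem \ref{thm:main} and its corollary in Section \ref{sec:maximal}. Section \ref{sec:separation} computes distances between volume classes, and Section \ref{sec:examples} gives examples and questions.

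\section{Bounded cohomology, flags, and invariant means}\label{sec:background}

\subsection{Continuous bounded cohomology}
Coefficients are always real and trivial. For a topological group $\cG$, let $\Cb^k(\cG)$ be the space of bounded continuous functions $\cG^{k+1}\to\bR$ that are invariant under diagonal left translation. With the homogeneous coboundary $\delta$, these spaces form a complex whose cohomology is $\Hcb^\bullet(\cG)$. The semi-norm of a class is the infimum of the supremum norms of its representatives. For discrete groups we write $\Hb^\bullet$.

\begin{lemma}\label{lem:additive}
Let $\Gamma_1,\Gamma_2$ be discrete groups, $p_i:\Gamma_1\times\Gamma_2\to\Gamma_i$ the projections, and $\alpha_i\in\Hb^k(\Gamma_i)$ with $k\ge1$. Then $\|p_1^*\alpha_1+p_2^*\alpha_2\|_\infty=\|\alpha_1\|_\infty+\|\alpha_2\|_\infty$.
\end{lemma}

\begin{proof}
Only the lower bound needs proof. If one semi-norm vanishes, restrict to the other factor. Otherwise, the Hahn--Banach Theorem gives functionals $\lambda_i$ of norm one on $\Cb^k(\Gamma_i)$ that vanish on coboundaries and satisfy $\lambda_i(\alpha_i)=\|\alpha_i\|_\infty$. Alternation is a chain map of norm at most one inducing the identity, so we may precompose $\lambda_i$ with it. A transposition of variables then exchanges the positive and negative parts of $\lambda_i$. Hence $\lambda_i=\frac12(m_i^+-m_i^-)$ for two means $m_i^\pm$. If a cochain does not depend on one of its variables, then its alternation is a coboundary, so $m_i^+$ and $m_i^-$ agree on it.

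Define $\lambda=\frac12(m_1^+\otimes m_2^+-m_1^-\otimes m_2^-)$ on $\Cb^k(\Gamma_1\times\Gamma_2)$, where the second mean is applied first. Then $\lambda$ vanishes on every cochain that does not depend on one of its variables, hence on coboundaries. It has norm at most one, and $\lambda(p_1^*\alpha_1+p_2^*\alpha_2)=\lambda_1(\alpha_1)+\lambda_2(\alpha_2)$.
\end{proof}

\subsection{The bounded Borel class}\label{sec:borel}
We recall what we need from \cite{BBI}; see also \cite[Section 2.5]{Farre}. Let $\sF(\bC^n)$ be the space of complete flags. For a quadruple of flags $\underline F=(F_0,\dots,F_3)$ and a multi-index $I=(i_0,\dots,i_3)$, put
\[F^I=F_0^{i_0}+\dots+F_3^{i_3},\qquad |I|=i_0+\dots+i_3 .\]
Call $\underline F$ \emph{generic} if $\dim F^I=|I|$ whenever $|I|\le n$, and define generic triples in the same way. Generic configurations form an open set of full measure. Let $\epsilon_0,\dots,\epsilon_3$ be the unit multi-indices. If $\underline F$ is generic and $|J|=n-2$, then the hyperplanes $F^{J+\epsilon_0},\dots,F^{J+\epsilon_3}$ are four distinct points of the projective line $\mathbb P(\bC^n/F^J)$. Let $z_J(\underline F)$ be their cross ratio. The class $\beta_n$ is represented by an alternating $\PSL_n\bC$-invariant cocycle $B_n$, given on generic quadruples by
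\begin{equation}\label{eq:borel}
B_n(\underline F)=\sum_{|J|=n-2}D(z_J(\underline F)).
\end{equation}
Here $D(z)$ is the volume of the ideal tetrahedron $(\infty,0,1,z)$. The function $D$ is continuous on $\CP^1$, satisfies $D(\bar z)=-D(z)$, and attains its maximum $v_3$ only at $\zeta=e^{i\pi/3}$. The sum has $V_n/v_3$ terms. We fix the regular tetrahedron
\[\sigma=(\sigma_0,\sigma_1,\sigma_2,\sigma_3)=(\infty,0,1,\zeta).\]

Identify $\bC^n$ with the binary forms of degree $n-1$. The \emph{Veronese embedding} $\hat\iota_n:\CP^1\to\sF(\bC^n)$ sends $x$ to the flag given by the order of vanishing at $x$, and it is $\iota_n$-equivariant. The quadruple $\hat\iota_n(\sigma)$ is generic and $B_n(\hat\iota_n(\sigma))=V_n$ \cite[Proposition 21]{BBI}, so all of its cross ratios equal $\zeta$.

Maximal quadruples were classified in \cite{BBI}, and asymptotically maximal ones were studied by Savini \cite{Savini}. We include a proof of the version that we need.

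\begin{lemma}\label{lem:stable}
If $(\underline F_k)$ is a sequence of generic quadruples with $B_n(\underline F_k)\to V_n$, then there are $g_k\in\PSL_n\bC$ such that $g_k\underline F_k\to\hat\iota_n(\sigma)$.
\end{lemma}

\begin{proof}
Put $\underline E=\hat\iota_n(\sigma)$ and suppress the index $k$. By \eqref{eq:borel}, $z_J(\underline F)\to\zeta=z_J(\underline E)$ for every $J$. Say that a multi-index $I$ is \emph{good} if $F^I\to E^I$. Three distinct points of a projective line and a cross ratio determine the fourth point continuously. So we have:
\begin{itemize}
\item[$(*)$] if $|J|=n-2$ and three of the four indices $J+\epsilon_a$ are good, then so is the fourth.
\end{itemize}

After translating, assume that $F_0=E_0$ and $F_1=E_1$, and take coordinates in which these are the standard flag and its opposite. For $i+j=n-2$, the hyperplane $F^{(i,j,1,0)}$ has an equation $x_{i+1}=t_ix_{i+2}$ with $t_i\ne0$. After applying a diagonal matrix, all of these hyperplanes equal the corresponding $E^{(i,j,1,0)}$.

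We show that every $I$ with $|I|=n-1$ is good, by induction on $\ell=i_2+i_3$. For $\ell\le1$, this follows from the normalization and $(*)$. Let $\ell\ge2$, and suppose first that $i_2,i_3\ge1$. For $J=I-\epsilon_2$ and $J=I-\epsilon_3$ we have $F^J=F^{J+\epsilon_0}\cap F^{J+\epsilon_1}$, and moreover $F^I=F^{I-\epsilon_2}+F^{I-\epsilon_3}$. The same identities hold for $\underline E$, with the same dimensions. Hence $I$ is good by induction. If $i_3=0$, we can now apply $(*)$ with $J=I-\epsilon_2$, and if $i_2=0$, with $J=I-\epsilon_3$.

Finally, $F_2^j$ is the transverse intersection of the hyperplanes $F^{(n-1-l,0,l,0)}$ with $j\le l\le n-1$, and likewise for $E_2^j$. Thus $F_2\to E_2$. In the same way, $F_3\to E_3$.
\end{proof}

\subsection{Invariant measures}
We will use co-amenability through two standard facts. The second is Furstenberg's form of the Borel Density Theorem \cite{Furstenberg}.

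\begin{lemma}\label{lem:measure}
Suppose that $H$ is co-amenable to $L$ in $\cG$, that $\cG$ acts continuously on a compact metrizable space $Z$, and that $H$ fixes $z\in Z$. Then $\overline{\cG z}$ carries an $L$-invariant probability measure.
\end{lemma}

\begin{proof}
For $\varphi\in C(\overline{\cG z})$, apply the invariant mean to the function $g\mapsto\varphi(g^{-1}z)$.
\end{proof}

\begin{lemma}\label{lem:density}
Let $S$ act on a Grassmannian through a finite dimensional real representation of $\mathrm{SL}_2\bC$. A finite measure on the Grassmannian that is invariant under a lattice of $S$ is carried by the $S$-invariant subspaces.
\end{lemma}

\begin{proof}
Averaging over the quotient of $S$ by the lattice does not change the mass of the $S$-fixed set, so we may assume that the measure is $S$-invariant. Every forward orbit of a unipotent element converges. By Poincar\'e recurrence, almost every point is therefore fixed by a given unipotent element. Countably many such elements generate a dense subgroup of $S$.
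\end{proof}

\section{Dense representations in locally compact groups}\label{sec:dense}

In this section we prove Theorem \ref{thm:dense}. Some countable subgroup of $\Gamma$ has dense image, and restriction to it does not increase semi-norms. So we assume that $\Gamma$ is countable.

\subsection{A cross section}
There is a standard Borel space $\Omega$ with a free Borel right action of $\cG$ preserving a probability measure $\mu$ \cite[Proposition 1.2]{AEG}. By \cite{Kechris}, there is a Borel set $Y\subset\Omega$ that meets each orbit in a non-empty countable set. The Lusin--Novikov Theorem gives a Borel map $p:\Omega\to Y$ with $p(\omega)\in\omega\cG$. By \cite[Theorem 1]{FM}, there is a countable group $W$ of Borel automorphisms of $Y$ whose orbits are the intersections of $Y$ with the $\cG$-orbits. Let $\nu$ be a convex combination, with positive coefficients, of the measures $w_*p_*\mu$ for $w\in W$. It is $W$-quasi-invariant.

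For $\omega,\omega'$ in one orbit, define $c(\omega,\omega')\in\cG$ by $\omega\,c(\omega,\omega')=\omega'$. The map $c$ is Borel, and $c(\omega,\omega')c(\omega',\omega'')=c(\omega,\omega'')$.

\begin{lemma}\label{lem:continuity}
We have $\mu\{\omega:p(\omega g')\ne p(\omega g)\}\to0$ as $g'\to g$.
\end{lemma}

\begin{proof}
By invariance of $\mu$, we may take $g=1$. Let $\lambda$ be a probability measure on $\cG$ equivalent to Haar measure. For each $\omega$, the Borel map $h\mapsto p(\omega h)$ takes countably many values. Translation is continuous in measure, so $\lambda\{h:p(\omega hg')\ne p(\omega h)\}\to0$ as $g'\to1$. Integrate over $\omega$, and use Fubini's Theorem and the invariance of $\mu$.
\end{proof}

\subsection{Means over the cross section}
Put $\cA=L^\infty(Y,\nu)$. Let $\cM$ be the set of positive $\cA$-linear maps $m:\ell^\infty(\Gamma,\cA)\to\cA$ with $m(1)=1$. We write $m(f)=\int f(\gamma)\,dm(\gamma)$. The set $\cM$ is convex, and it is compact for pointwise weak-$*$ convergence. The product
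\[(mm')(f)=\int\Big(\int f(\gamma\gamma')\,dm'(\gamma')\Big)dm(\gamma)\]
is associative, affine in each variable, and continuous in $m$.

For a Borel map $\phi:Y\to\cG$, let $\cM(\phi)$ be the closed convex set of those $m\in\cM$ that satisfy
\begin{equation}\label{eq:converge}
\int F(\,\cdot\,,\rho(\gamma))\,dm(\gamma)=F(\,\cdot\,,\phi(\cdot))
\end{equation}
for every bounded Borel function $F:Y\times\cG\to\bR$ that is continuous in its second variable. The next lemma is the only place where density is used.

\begin{lemma}\label{lem:nonempty}
Each $\cM(\phi)$ is non-empty, and $\cM(\phi)\cM(\psi)\subset\cM(\phi\psi)$, where $\phi\psi$ is the pointwise product.
\end{lemma}

\begin{proof}
Choose Borel maps $u_l:Y\to\Gamma$ such that $\rho\circ u_l\to\phi$ pointwise, and define $m_l\in\cM$ by $m_l(f)(y)=f(u_l(y))(y)$. By dominated convergence, every cluster point of $(m_l)$ lies in $\cM(\phi)$. For the second claim, apply \eqref{eq:converge} first to $F(y,\rho(\gamma)g)$ with $\gamma$ fixed, and then to $F(y,g\psi(y))$.
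\end{proof}

Thus $\cM(1)$ is a compact convex semigroup. The following property of such semigroups is known; see \cite[Theorem 3.6]{Marrakchi} and \cite[Section 2]{MZ}.

\begin{lemma}\label{lem:idempotent}
There is an idempotent $e\in\cM(1)$ such that $e\cM(1)e=\{e\}$.
\end{lemma}

\begin{proof}
By Zorn's Lemma, $\cM(1)$ has a minimal non-empty closed convex left ideal $\mathcal I$. For $x\in\mathcal I$, the continuous affine map $y\mapsto yx$ of $\mathcal I$ has a fixed point, by the Markov--Kakutani Theorem. Its fixed points form a closed convex left ideal. Hence $yx=y$ for all $x,y\in\mathcal I$, and any $e\in\mathcal I$ will do.
\end{proof}

For $w\in W$ and $m\in\cM$, define $m^w$ by $m^w(f\circ w)=m(f)\circ w$. The map $m\mapsto m^w$ is an automorphism of the semigroup $\cM$ that takes $\cM(\phi)$ onto $\cM(\phi\circ w)$. In particular, $e^w$ also satisfies Lemma \ref{lem:idempotent}. For $v,w\in W$, put $\phi_{v,w}(y)=c(vy,wy)$. Say that $m$ and $m'$ \emph{agree on} a Borel set $E\subset Y$ if $1_Em(f)=1_Em'(f)$ for all $f$. The first part of the next proof follows \cite[Theorem 2.1]{MZ}.

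\begin{proposition}\label{prop:section}
The set $e^v\cM(\phi_{v,w})e^w$ has a single element $s_{v,w}$, which lies in $\cM(\phi_{v,w})$. Moreover:
\begin{enumerate}[(i)]
\item $s_{u,v}s_{v,w}=s_{u,w}$;
\item $(s_{v,w})^u=s_{vu,wu}$;
\item if $v=v'$ and $w=w'$ on $E$, then $s_{v,w}$ and $s_{v',w'}$ agree on $E$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $x,x'\in e^v\cM(\phi_{v,w})e^w$, and choose $z\in e^w\cM(\phi_{w,v})e^v$. Lemmas \ref{lem:nonempty} and \ref{lem:idempotent} give $xz=e^v$ and $zx'=e^w$. So $x=xzx'=x'$. Properties (i) and (ii) follow from this uniqueness.

For (iii), the function $(1_Ef)\circ v^{-1}=(1_Ef)\circ v'^{-1}$ vanishes off $vE=v'E$. By $\cA$-linearity, so does its image under $e$. Hence $e^v$ and $e^{v'}$ agree on $E$, and so do $e^w$ and $e^{w'}$. Take $m\in\cM(\phi_{v,w})$ and $m'\in\cM(\phi_{v',w'})$. Then $1_Em+1_{Y\setminus E}m'$ lies in $\cM(\phi_{v',w'})$ and agrees with $m$ on $E$. By $\cA$-linearity again, agreement on $E$ is preserved by products, and (iii) follows.
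\end{proof}

\subsection{The left inverse}

\begin{proof}[Proof of Theorem \ref{thm:dense}]
For $f\in\Cb^k(\Gamma)$ and $w_0,\dots,w_k\in W$, define an element of $\cA$ by
\[f_{w_0,\dots,w_k}=\int\!\cdots\!\int f(1,\gamma_1,\gamma_1\gamma_2,\dots,\gamma_1\cdots\gamma_k)\,ds_{w_{k-1},w_k}(\gamma_k)\cdots ds_{w_0,w_1}(\gamma_1).\]
By Proposition \ref{prop:section}(ii), $f_{w_0u,\dots,w_ku}=f_{w_0,\dots,w_k}\circ u$. By (iii), $f_{w_0,\dots,w_k}=f_{w'_0,\dots,w'_k}$ on the set where $w_i=w_i'$ for all $i$. Choose Borel representatives. These countably many identities then hold everywhere on a $W$-invariant conull subset of $Y$. For $y$ in that subset, the formula
\[\Theta f(w_0y,\dots,w_ky)=f_{w_0,\dots,w_k}(y)\]
defines a Borel function on $(k+1)$-tuples of points of one orbit. We identify two such functions when they agree on the tuples from an invariant conull set.

The map $\Theta$ is linear and $|\Theta f|\le\|f\|_\infty$. It commutes with each face map, and hence with $\delta$. For the inner faces this is (i). For the last face it holds because $m(a)=a$ for constant $a\in\cA$, and for the first face we use in addition the $\Gamma$-invariance of $f$. If $h\in\Cb^k(\cG)$, then $k$ applications of \eqref{eq:converge} give
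\begin{equation}\label{eq:theta}
\Theta(\rho^*h)(y_0,\dots,y_k)=h(1,c(y_0,y_1),\dots,c(y_0,y_k)).
\end{equation}

Now set
\[Tf(g_0,\dots,g_k)=\int_\Omega\Theta f(p(\omega g_0),\dots,p(\omega g_k))\,d\mu(\omega).\]
This is well defined because $p_*\mu\ll\nu$ and $\mu$ is invariant. The function $Tf$ is $\cG$-invariant, and it is continuous by Lemma \ref{lem:continuity}. So $T:\Cb^\bullet(\Gamma)\to\Cb^\bullet(\cG)$ is a chain map of norm at most one.

It remains to see that $T\rho^*$ induces the identity. Put $q_\omega(g)=c(\omega,p(\omega g))$, so that $q_\omega(gg')=g\,q_{\omega g}(g')$. By \eqref{eq:theta} and the invariance of $h$,
\[T\rho^*h(g_0,\dots,g_k)=\int_\Omega h(q_\omega(g_0),\dots,q_\omega(g_k))\,d\mu(\omega).\]
Consider the averaged prism operator
\[Kh(g_0,\dots,g_{k-1})=\sum_{i=0}^{k-1}(-1)^i\int_\Omega h(g_0,\dots,g_i,q_\omega(g_i),\dots,q_\omega(g_{k-1}))\,d\mu(\omega).\]
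The function $Kh$ is bounded and invariant. It is continuous by Lemma \ref{lem:continuity} and dominated convergence. The prism identity holds for each $\omega$, and integrating it gives $\delta K+K\delta=T\rho^*-\mathrm{id}$.
\end{proof}

\section{Borel classes of maximal semi-norm}\label{sec:maximal}

\subsection{The criterion}\label{sec:criterion}
With the notation of Theorem \ref{thm:main}, put
\[\cG=\prod_i\PSL_{n_i}\bC,\qquad\sF=\prod_i\sF(\bC^{n_i}),\qquad B=\sum_ia_iB_{n_i},\qquad V=\sum_ia_iV_{n_i}.\]
Let $\beta\in\Hcb^3(\cG)$ be the class of $B$, and let $\hat\iota:\CP^1\to\sF$ be the product of the Veronese embeddings. A configuration in $\sF$ is generic if it is generic in each factor. By \cite[Theorem 2]{BBI}, $\iota^*\beta=(V/v_3)[\vol_3]$, so $\|\iota^*\beta\|_\infty=V$.

Every closed subgroup $H\le\cG$ acts amenably on $\sF$. Hence the complex $L^\infty(\sF^{\bullet+1})^H$ computes $\Hcb^\bullet(H)$ isometrically, and restriction from $\cG$ is induced by inclusion \cite[Sections 7.5 and 8.4]{Monod:book}. Applying Theorem \ref{thm:dense} to $\Gamma\to H$, we obtain
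\begin{equation}\label{eq:norm}
\Big\|\sum_ia_i\rho_i^*\beta_{n_i}\Big\|_\infty=\|\beta|_H\|_\infty=\inf\big\{\|B+\delta b\|_\infty:b\in L^\infty(\sF^3)^H\big\}\le V.
\end{equation}
Theorem \ref{thm:main} therefore follows from the next two propositions.

\begin{proposition}\label{prop:sufficient}
If $H$ is co-amenable to $\iota(S)$, then $\|\beta|_H\|_\infty=V$.
\end{proposition}

\begin{proof}
Let $m$ be an invariant mean, and let $\lambda$ be a smooth probability measure on $\sF$. For $u\in L^\infty(\sF^{k+1})^H$, define the Poisson transform
\[Pu(g_0,\dots,g_k)=\int u\;d(g_0\lambda\otimes\dots\otimes g_k\lambda).\]
The total variation $\|xg\lambda-xg'\lambda\|$ does not depend on $x$, and it tends to $0$ as $g'\to g$. So $x\mapsto Pu(xg_0,\dots,xg_k)$ lies in $\UC(H\backslash\cG)$ and depends norm continuously on the $g_i$. Thus
\[\Pi u(s_0,\dots,s_k)=m\big(x\mapsto Pu(x\iota(s_0),\dots,x\iota(s_k))\big)\]
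is a continuous function on $S^{k+1}$, and it is invariant because $m$ is. The map $\Pi$ is a chain map of norm at most one. The cocycle $PB$ is $\cG$-invariant and represents $\beta$, so $\Pi B=\iota^*PB$ represents $\iota^*\beta$. It follows that $\|B+\delta b\|_\infty\ge\|\iota^*\beta\|_\infty=V$ for every $b\in L^\infty(\sF^3)^H$.
\end{proof}

For the converse, we first express the absence of an invariant mean in terms of the tetrahedron $\sigma$. For a permutation $\pi\in\mathfrak S_4$, let $s_\pi\in S$ take $(\sigma_0,\sigma_1,\sigma_2)$ to $(\sigma_{\pi(0)},\sigma_{\pi(1)},\sigma_{\pi(2)})$. For $f\in\UC(H\backslash\cG)$, put
\[\Delta f(g)=\sum_{\pi\in\mathfrak S_4}\sgn(\pi)f(g\iota(s_\pi)).\]

\begin{lemma}\label{lem:HB}
If $H$ is not co-amenable to $\iota(S)$, then $\inf\Delta f>0$ for some $f\in\UC(H\backslash\cG)$.
\end{lemma}

\begin{proof}
Write $(s\cdot f)(g)=f(g\iota(s))$ for $s\in S$. As $\pi$ runs over the even permutations, $s_\pi$ runs over the rotation group $R$ of $\sigma$, which has order $12$. As $\pi$ runs over the odd ones, $s_\pi$ runs over the coset $Rr$, where $r(z)=1/z$. Hence
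\[\Delta f=\sum_{a\in R}a\cdot(f-r\cdot f).\]

Suppose that the conclusion fails. Then $\sup\Delta f\ge0$ for every $f$. By the Hahn--Banach Theorem, the zero functional on the image of $\Delta$ extends to a functional $m$ on $\UC(H\backslash\cG)$ dominated by $\sup$, that is, to a mean. The mean $m'(f)=\frac1{12}\sum_{a\in R}m(a\cdot f)$ is invariant under $R$. It is also invariant under $r$, because $m\circ\Delta=0$.

The element $r$ takes the tetrahedron $\sigma$ to its mirror image in the face $(\infty,0,1)$, and $R$ permutes the faces of $\sigma$ transitively. So $\Lambda=\langle R,r\rangle$ preserves the tiling of $\bH^3$ by regular ideal tetrahedra and is transitive on its tiles. Thus $\Lambda$ is a lattice in $S$. Integrating against the invariant probability measure, we obtain an $S$-invariant mean
\[f\mapsto\int_{\Lambda\backslash S}m'(s\cdot f)\,ds,\]
contrary to the hypothesis.
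\end{proof}

\begin{proposition}\label{prop:necessary}
If $H$ is not co-amenable to $\iota(S)$, then $\|\beta|_H\|_\infty<V$.
\end{proposition}

\begin{proof}
A generic triple $(F_0,F_1,F_2)$ in $\sF(\bC^n)$ determines a projective frame. It consists of the lines $F_0^j\cap F_1^{n+1-j}$ for $1\le j\le n$, together with the line $F_2^1$. The group $\PSL_n\bC$ acts simply transitively on projective frames. Working in each factor, we obtain a continuous $\cG$-equivariant map $\kappa$ from the generic triples in $\sF$ to $\cG$, with $\kappa(\hat\iota(\sigma_0,\sigma_1,\sigma_2))=1$.

By Lemma \ref{lem:HB}, we can choose $f\in\UC(H\backslash\cG)$ with $\Delta f\ge2$. Define an alternating cochain $b\in L^\infty(\sF^3)^H$ by
\[b(F_0,F_1,F_2)=\sum_{\pi\in\mathfrak S_3}\sgn(\pi)f(\kappa(F_{\pi(0)},F_{\pi(1)},F_{\pi(2)})).\]
For a generic quadruple $\underline F$ and $g\in\cG$, we have
\[\delta b(g\underline F)=-\sum_{\pi\in\mathfrak S_4}\sgn(\pi)f(g\,\kappa(F_{\pi(0)},F_{\pi(1)},F_{\pi(2)})).\]
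In particular, $\delta b(g\hat\iota(\sigma))=-\Delta f(g)\le-2$. Since $\kappa$ is continuous and $f$ is uniformly continuous, there is a neighborhood $U$ of $\hat\iota(\sigma)$ such that $\delta b\le-1$ on $\cG U$.

All the $a_i$ are positive, so Lemma \ref{lem:stable} applies in each factor to any sequence of generic quadruples on which $B$ tends to $V$. Hence there is an $\eta>0$ such that $B\le V-\eta$ on the generic quadruples outside $\cG U$. For small $t>0$, we conclude that
\[B+t\,\delta b\le\max\{V-t,\;V-\eta+24t\|f\|_\infty\}<V\]
almost everywhere. The cocycle $B+t\,\delta b$ is alternating, so its absolute value obeys the same bound. Now apply \eqref{eq:norm}.
\end{proof}

\subsection{Rigidity}\label{sec:rigidity}
We now prove Corollary \ref{cor:rigid}. In each part, the stated condition provides a closed $\iota(S)$-orbit of finite volume in $H\backslash\cG$, hence an invariant mean. So we assume that the semi-norm is maximal. By Theorem \ref{thm:main}, $H$ is co-amenable to $\iota(S)$.

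\begin{proof}[Proof of Corollary \ref{cor:rigid}(a)]
The Lie algebra $\mathfrak h\ne0$ of $H=\overline{\rho(\Gamma)}$ is an $H$-fixed point in a Grassmannian of real subspaces of $\mathfrak{sl}_n\bC$. By Lemmas \ref{lem:measure} and \ref{lem:density}, some limit $\mathfrak h'$ of conjugates of $\mathfrak h$ is $S$-invariant. It is a subalgebra.

Under $S$ we have $\mathfrak{sl}_n\bC=U_1\oplus\dots\oplus U_{n-1}$, where $U_k$ is the holomorphic irreducible representation of dimension $2k+1$, and $U_1$ is the Lie algebra of $\iota_n(S)$. The $U_k$ remain irreducible and pairwise non-isomorphic over $\bR$. So $\mathfrak h'$ is a sum of some of them. The complex subalgebra $U_1+\mathfrak h'$ of $\mathfrak{sl}_n\bC$ acts irreducibly on $\bC^n$, so it is semi-simple, and $\mathfrak h'$ is an ideal in it. If $U_1\not\subset\mathfrak h'$, then the complementary ideal, being $S$-invariant, equals $U_1$. Then $U_1$ would centralize $\mathfrak h'$, which is impossible. Hence $\mathfrak h'$ is semi-simple and contains $U_1$.

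By Richardson's rigidity theorem \cite{Richardson}, every subalgebra that is close enough to a semi-simple subalgebra in the Grassmannian is conjugate to it. So $\mathfrak h$ is conjugate to $\mathfrak h'$.
\end{proof}

A Borel Anosov representation has discrete image, and it has a continuous equivariant map $\partial\Gamma\to\sF(\bC^n)$ that sends distinct points to transverse flags \cite{GW}. We use nothing else about it.

\begin{proof}[Proof of Corollary \ref{cor:rigid}(b)]
Let $C$ be the image of the boundary map. It is an $H$-fixed point in the compact space of non-empty closed subsets of $\sF(\bC^n)$. By Lemma \ref{lem:measure} and Poincar\'e recurrence, there is a Hausdorff limit $C'=\lim g_kC$ that is recurrent under each element of a countable dense set of loxodromic elements of $S$. Fix $F\in C'$. The Wronskian of each subspace of $F$ is non-zero, so $F$ is transverse to $\hat\iota_n(x)$ for all but finitely many $x$. Let $s$ be one of our loxodromic elements whose repelling point is not among these exceptions, and let $s^+$ be its attracting point. Then $\iota_n(s)^lF\to\hat\iota_n(s^+)$, and recurrence gives $\hat\iota_n(s^+)\in C'$. Hence $C'\supset\hat\iota_n(\CP^1)$.

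Choose triples $\tau_k$ in $C$ with $g_k\tau_k\to\hat\iota_n(\infty,0,1)$. The group $\Gamma$ acts co-compactly on distinct triples in $\partial\Gamma$. After multiplying $g_k$ on the right by elements of $\rho(\Gamma)$ and passing to a subsequence, we may assume that $\tau_k$ converges to a triple of pairwise transverse flags. We claim that $(g_k)$ now converges.

Take coordinates in which $F_+=\hat\iota_n(\infty)$ is the standard flag and $F_-=\hat\iota_n(0)$ is its opposite. There are convergent sequences $h_k$ and $h_k'\to1$ such that
\[h_k\tau_k=(F_+,F_-,u_kF_-),\qquad h'_kg_k\tau_k=(F_+,F_-,u'_kF_-),\]
where $u_k\to u$ and $u'_k\to u'$ are upper triangular and unipotent. The matrix $u'$ is the image under $\iota_n$ of $z\mapsto z+1$, so its superdiagonal entries are non-zero. The element $t_k=h'_kg_kh_k^{-1}$ is diagonal and $u_k=t_k^{-1}u'_kt_k$. Therefore each ratio $(t_k)_{i+1,i+1}/(t_k)_{i,i}$ converges. If one of the limits were $0$, then $u$ would be block diagonal, and $uF_-$ would not be transverse to $F_-$. So $(t_k)$ converges, and $g_k\to g$ for some $g$.

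Thus $gC\supset\hat\iota_n(\CP^1)$. Every binary form has a root, so no flag is transverse to all of $\hat\iota_n(\CP^1)$. It follows that $gC=\hat\iota_n(\CP^1)$. The stabilizer of this curve is $\iota_n(S)$. So $g\rho(\Gamma)g^{-1}$ is a discrete subgroup of $\iota_n(S)$ acting co-compactly on distinct triples in $\CP^1$, that is, a co-compact lattice.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:rigid}(c)]
Here $\cG=S\times\PSL_n\bC$ and $H$ is the graph of $\rho$. Let $m$ be an invariant mean. We view $\UC(\Gamma\backslash S)$ as a subspace of $\UC(H\backslash\cG)$.

First, $m$ does not vanish on $C_c(\Gamma\backslash S)$. Suppose that it does, so that $\Gamma$ has cusps. Choose a $\Gamma$-invariant family of disjoint horoballs with co-compact complement. Let $\chi(x)$ be the minimum of $1$ and the distance from $x\in\bH^3$ to that complement. Let $\xi(x)\in\CP^1$ be the center of the horoball containing $x$, and fix $o\in\bH^3$. For $\varphi\in C(\CP^1)$, the function $s\mapsto\chi(so)\varphi(s^{-1}\xi(so))$ lies in $\UC(\Gamma\backslash S)$. This assignment is positive, and it is unital and $S$-equivariant modulo $C_c(\Gamma\backslash S)$. Applying $m$ gives an $S$-invariant probability measure on $\CP^1$, which is absurd.

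Let $X$ be the projective space of $n\times n$ complex matrices. Let $Z$ be the quotient of $S\times X$ by the action $\gamma(s,A)=(\gamma s,\rho(\gamma)A)$. The group $\cG$ acts on $Z$ on the right, $Z$ contains $H\backslash\cG$, and the map $Z\to\Gamma\backslash S$ is proper. So $m$ defines a non-zero finite $\iota(S)$-invariant measure on $Z$. Lift it to $S\times X$ and change variables by $(s,A)\mapsto(s,A\iota_n(s)^{-1})$. Now $S$ acts on the first factor only, so the measure is the product of Haar measure with a non-zero finite measure $\theta$ on $X$. The measure $\theta$ is invariant under
\[A\mapsto\rho(\gamma)A\,\iota_n(\gamma)^{-1},\qquad\gamma\in\Gamma.\]

By Lemma \ref{lem:density}, $\ker A$ is $\iota_n(S)$-invariant for $\theta$-almost every $A$. So almost every $A$ is invertible. The image of $\theta\otimes\theta$ under $(A,A')\mapsto A^{-1}A'$ is invariant under conjugation by $\iota_n(\Gamma)$. By Lemma \ref{lem:density} and Schur's Lemma, it is carried by the identity. Hence $\theta$ is supported on a single point $A$, and $\rho(\gamma)=A\iota_n(\gamma)A^{-1}$ for all $\gamma\in\Gamma$.
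\end{proof}

\section{Distances between volume classes}\label{sec:separation}

We use the fact that a representation in $S$ which is neither discrete nor dense has volume class zero \cite[Lemma 2.2]{Farre}, together with the following observation.

\begin{lemma}\label{lem:factor}
Let $H\le S^N$ be a closed subgroup whose projection to the $i$-th factor is dense. If $H$ meets that factor non-trivially, then $H$ contains it.
\end{lemma}

\begin{proof}
The intersection is closed and is normalized by a dense subgroup of the simple group $S$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:distance}(a)--(c)]
Part (a) is Theorem \ref{thm:main} for the pair $(\rho,\bar\rho_0)$. For the other parts, let $H$ be the closure of $(\rho,\rho_0)(\Gamma)$ and let $H_0=\overline{\rho_0(\Gamma)}$.

We prove (b). If $[\rho_0^*\vol_3]=0$, then $d(\rho,\rho_0)=v_3$ by Theorem \ref{thm:dense}. So we assume that $\rho_0$ is discrete or dense, and consider two cases.

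\para{Case 1} Suppose that $H$ meets $S\times\{1\}$ non-trivially. Then $H=S\times H_0$ by Lemma \ref{lem:factor}. Both $(\rho,\rho_0):\Gamma\to H$ and $\rho\times\rho_0:\Gamma\times\Gamma\to H$ have dense image. By Theorem \ref{thm:dense} and Lemma \ref{lem:additive},
\[d(\rho,\rho_0)=\|p_1^*[\rho^*\vol_3]-p_2^*[\rho_0^*\vol_3]\|_\infty=v_3+\|[\rho_0^*\vol_3]\|_\infty.\]

\para{Case 2} Suppose that $H$ meets $S\times\{1\}$ trivially. Since $H$ has positive dimension, $\rho_0$ is not discrete, so it is dense. Then $H$ also meets $\{1\}\times S$ trivially, as otherwise Lemma \ref{lem:factor} would give $H=S\times S$. So both projections are injective on $H$. Each maps the Lie algebra of $H$ to a non-zero real subspace of $\mathfrak{sl}_2\bC$ that is invariant under a dense subgroup, hence onto $\mathfrak{sl}_2\bC$. Thus $H$ is the graph of a continuous automorphism of $S$. This automorphism is not inner, by hypothesis, so $\rho_0$ is conjugate to $\bar\rho$. Therefore $[\rho_0^*\vol_3]=-[\rho^*\vol_3]$ and $d(\rho,\rho_0)=2v_3$, as required.

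\medskip
For (c), suppose first that $\ker\rho_0\not\subset\ker\rho$. Then $H=S\times H_0$ by Lemma \ref{lem:factor}. This group has finite co-volume, so (a) gives $d(\rho,\rho_0)=2v_3$. Otherwise $\rho=\rho'\circ\rho_0$ for a dense representation $\rho'$ of the lattice $H_0$. Its complex conjugate $\bar\rho'$ is dense, so it is not conjugate to the inclusion $j$ of $H_0$. By Corollary \ref{cor:rigid}(c),
\[d(\rho,\rho_0)\le\|j^*\beta_2+(\bar\rho')^*\beta_2\|_\infty<2v_3.\qedhere\]
\end{proof}

\section{Examples and questions}\label{sec:examples}

\subsection{Intermediate distances}
The following proposition completes the proof of Theorem \ref{thm:distance}.

\begin{proposition}\label{prop:values}
There are dense representations $\rho_k:F_2\to S$, for $k\ge1$, and a representation $\rho_0:F_2\to S$ onto a lattice, such that $d(\rho_k,\rho_0)<2v_3$ for all $k\ge1$ and $d(\rho_k,\rho_0)\to2v_3$.
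\end{proposition}

\begin{proof}
Let $j:\Lambda\to S$ be the inclusion of the figure-eight knot group. This lattice is generated by two elements, so there is an epimorphism $q:F_2\to\Lambda$. Put $\rho_0=j\circ q$.

Choose a $\Lambda$-equivariant Borel map $r:S\to\Lambda$. The formula
\[\tr f(s_0,\dots,s_3)=\int_{\Lambda\backslash S}f(r(ss_0),\dots,r(ss_3))\,ds\]
induces the transfer map $\Hb^3(\Lambda)\to\Hcb^3(S)=\bR[\vol_3]$. This map is a left inverse of $j^*$ and does not increase semi-norms \cite[Section 8.6]{Monod:book}. For $\psi:\Lambda\to S$, define $t(\psi)$ by $\tr[\psi^*\vol_3]=t(\psi)[\vol_3]$. This number is the normalized volume of $\psi$, and $t(j)=1$. It is known to depend continuously on $\psi$. To see this, represent $[\vol_3]$ using a base point in $\bH^3$, evaluate $\tr\psi^*\vol_3$ on a fundamental cycle of a torsion free co-compact lattice of $S$, and apply dominated convergence.

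By Thurston's hyperbolic Dehn surgery theory \cite[Chapters 4 and 5]{Thurston}, there are representations $\psi_k\to j$ that send the meridian to an elliptic element of infinite order. They are not discrete. For large $k$ we have $t(\psi_k)\ne0$, so $\psi_k$ is dense. Discard the other terms and put $\rho_k=\bar\psi_k\circ q$. By Theorem \ref{thm:dense},
\[d(\rho_k,\rho_0)=\|[\psi_k^*\vol_3]+[j^*\vol_3]\|_\infty\ge(1+t(\psi_k))\,v_3\longrightarrow2v_3.\]
On the other hand, $d(\rho_k,\rho_0)<2v_3$ by Theorem \ref{thm:distance}(c).
\end{proof}

\subsection{An isometric copy of $\ell^1$}
For irrational $\theta\in(0,1)$, Farre \cite[Section 6.1]{Farre} constructs a dense representation $\rho_\theta:F_2\to S$ that sends the second generator to a rotation by $2\pi\theta$. When $1,\theta_1,\dots,\theta_N$ are rationally independent, he bounds the semi-norm of $\sum a_i[\rho_{\theta_i}^*\vol_3]$ from below by $v_3\max|a_i|$. We can now compute it.

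\begin{corollary}
If $1,\theta_1,\dots,\theta_N$ are rationally independent, then for all $a_1,\dots,a_N\in\bR$,
\[\Big\|\sum_{i=1}^Na_i[\rho_{\theta_i}^*\vol_3]\Big\|_\infty=v_3\sum_{i=1}^N|a_i|.\]
\end{corollary}

\begin{proof}
By Kronecker's Theorem, the closure of the joint image contains a circle in each factor. It equals $S^N$ by Lemma \ref{lem:factor}. Discard the terms with $a_i=0$, replace $\rho_{\theta_i}$ by its complex conjugate when $a_i<0$, and apply Theorem \ref{thm:main}.
\end{proof}

\subsection{Jointly discrete pairs}\label{sec:questions}
Our results leave the following question open.

\begin{question}
Is $d(\rho,\rho_0)=2v_3$ for every pair of non-conjugate dense representations $\rho,\rho_0:\Gamma\to S$?
\end{question}

By Theorem \ref{thm:distance}, the answer is positive if and only if every discrete subgroup of $S\times S$ with dense projections is co-amenable to the diagonal. Lattices have this property. Whether every such subgroup is a lattice is a case of a problem of Brody, Fisher, Mj, and van Limbeek \cite[Section 3.1]{BFML}, which extends a question of Benoist.

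We also do not know the exact distances in Proposition \ref{prop:values}.

\begin{question}
Does every number in $[v_3,2v_3]$ occur as $d(\rho,\rho_0)$ with $\rho$ dense and $\rho_0$ discrete?
\end{question}

\begin{thebibliography}{99}

\bibitem{AEG} S.~Adams, G.~A.~Elliott, and T.~Giordano, \emph{Amenable actions of groups}, Trans. Amer. Math. Soc. \textbf{344} (1994).

\bibitem{BFML} N.~Brody, D.~Fisher, M.~Mj, and W.~van Limbeek, \emph{Greenberg--Shalom's commensurator hypothesis and applications}, arXiv:2308.07785.

\bibitem{BBI} M.~Bucher, M.~Burger, and A.~Iozzi, \emph{The bounded Borel class and 3-manifold groups}, Duke Math. J. \textbf{167} (2018).

\bibitem{CM} P.-E.~Caprace and N.~Monod, \emph{Relative amenability}, Groups Geom. Dyn. \textbf{8} (2014).

\bibitem{Farre} J.~Farre, \emph{Borel and volume classes for dense representations of discrete groups}, Int. Math. Res. Not. (2022), arXiv:1811.12761.

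\bibitem{FM} J.~Feldman and C.~C.~Moore, \emph{Ergodic equivalence relations, cohomology, and von Neumann algebras. I}, Trans. Amer. Math. Soc. \textbf{234} (1977).

\bibitem{Furstenberg} H.~Furstenberg, \emph{A note on Borel's density theorem}, Proc. Amer. Math. Soc. \textbf{55} (1976).

\bibitem{GW} O.~Guichard and A.~Wienhard, \emph{Anosov representations: domains of discontinuity and applications}, Invent. Math. \textbf{190} (2012).

\bibitem{Jungreis} D.~Jungreis, \emph{Chains that realize the Gromov invariant of hyperbolic manifolds}, Ergodic Theory Dynam. Systems \textbf{17} (1997).

\bibitem{Kechris} A.~S.~Kechris, \emph{Countable sections for locally compact group actions}, Ergodic Theory Dynam. Systems \textbf{12} (1992).

\bibitem{KK} S.~Kim and I.~Kim, \emph{Bounded cohomology and the Cheeger isoperimetric constant}, Geom. Dedicata \textbf{179} (2015).

\bibitem{Marrakchi} A.~Marrakchi, \emph{On the weak relative Dixmier property}, Proc. Lond. Math. Soc. \textbf{122} (2021).

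\bibitem{Monod:book} N.~Monod, \emph{Continuous bounded cohomology of locally compact groups}, Lecture Notes in Math. 1758, Springer, 2001.

\bibitem{Monod:pairs} N.~Monod, \emph{Furstenberg boundaries for pairs of groups}, arXiv:1902.08513.

\bibitem{MZ} N.~Monod and Z.~Zhou, \emph{Johnson's dimension problem, bounded cohomology of free groups, and a convex splitting}, arXiv:2612.34396.

\bibitem{NS} Y.~Nakano and T.~Soma, \emph{Bounded cohomology and optimal separating constant for representations}, arXiv:2609.06937.

\bibitem{Richardson} R.~W.~Richardson, \emph{A rigidity theorem for subalgebras of Lie and associative algebras}, Illinois J. Math. \textbf{11} (1967).

\bibitem{Savini} A.~Savini, \emph{Rigidity at infinity for the Borel function of the tetrahedral reflection lattice}, arXiv:1906.02620.

\bibitem{Soma} T.~Soma, \emph{Bounded cohomology and topologically tame Kleinian groups}, Duke Math. J. \textbf{88} (1997).

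\bibitem{Thurston} W.~P.~Thurston, \emph{The geometry and topology of three-manifolds}, Princeton lecture notes, 1979.

\end{thebibliography}

\end{document}
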